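\documentclass[12pt]{amsart}

\usepackage[a4paper, inner=2cm, outer=2cm, top=2cm, bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\midand}{\quad \text{and} \quad}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\newtheorem{PROPOSITION}[THEOREM]{Proposition}

\begin{document}

\title[]{Soliton scattering characterizes the Calogero--Moser,
Ruijsenaars--Schneider and van Diejen interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the repulsive short-range interactions under which colliding
particles merely exchange their rapidities. On the line, for both Newtonian and
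Ruijsenaars--Schneider type Hamiltonians, we prove that this happens for some
number $n \geq 3$ of particles if and only if the pair interaction is
$g^2/x^2$ or $g^2/\sinh^2(ax)$. The interaction is only taken to be twice
differentiable, and nothing is assumed about its asymptotic form or about the
integrals of motion. On the half-line, for a wall whose tail does not
oscillate, we prove that the same property singles out the $BC_n$ Calogero and
Sutherland systems and, in the relativistic case, the van Diejen systems
without potential term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{SECTION_Introduction}
The particles of a repulsive Calogero--Moser--Sutherland (CMS) or
Ruijsenaars--Schneider--van Diejen (RSvD) system scatter like solitons. They
leave a collision with the rapidities they brought in, and each of them is
displaced by a sum of two-body shifts. For the translation invariant models
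this was shown in \cite{Moser, Kulish, RS, Ruij88}, and for models of type $BC$
in \cite{Pusztai13}. Pusztai \cite{Pusztai18} proved it for a two-parameter
family of hyperbolic van Diejen systems. Ruijsenaars \cite{Ruij90} calls
systems with this behavior \emph{pure soliton systems}. The conservation of
the rapidities, or absence of diffraction, is what Sutherland
\cite{Sutherland} takes integrability to mean, and it underlies the
hydrodynamics of integrable gases \cite{Spohn}.

The converse is much less understood. At the end of \cite{Pusztai18} it is
suggested that soliton scattering is characteristic of the CMS and RSvD
families. The standard uniqueness theorems do not decide this, because they
start from an algebraic hypothesis: a Lax pair of prescribed shape
\cite{Calogero}, an integral that is polynomial in the momenta
\cite{OOS, Braden}, or Poincar\'e invariance \cite{RS, BB}. Liouville
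integrability is no criterion either, since the asymptotic momenta of a
repulsive system are commuting integrals whether or not there is diffraction
\cite{Hubacher}. The closest earlier work known to us is that of Khimchenko and
Sinai \cite{KS}, who studied the Newtonian problem on the line under the name
of reflectionless potentials. We have not been able to consult their paper, so
part of the Newtonian case of our first theorem may be contained there. We know
of no classification that is free of assumptions on the asymptotic form of the
potential, and of none for relativistic Hamiltonians or in the presence of a
wall. The present paper provides such classifications.

To describe the systems, call a function $V \in C^2(0,\infty)$
\emph{admissible} if
\be
    V > 0, \quad V' < 0, \quad V(0+) = \infty, \quad
    \lim_{x \to \infty} V'(x) = 0, \quad \int_1^\infty V(x) \, \dd x < \infty.
\label{admissible}
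\ee
The last condition is necessary for two particles to have linear asymptotes.
It implies that $x V(x) \to 0$ and $\int_1^\infty x |V'| \, \dd x < \infty$. We
denote the positions by $\lambda_a$ and the conjugate rapidities by $\theta_a$.
On the line, where $\lambda_1 > \ldots > \lambda_n$, we consider the Newtonian
and the relativistic Hamiltonians
\be
    H = \half \sum_a \theta_a^2 + \sum_{a < b} V(\lambda_a - \lambda_b)
    \midand
    H = \sum_a \cosh(\theta_a)
        \prod_{b \neq a} \big( 1 + V(|\lambda_a - \lambda_b|) \big)^\half.
\label{H_line}
\ee
On the half-line, where $\lambda_1 > \ldots > \lambda_n > 0$, we take a second
admissible function $W$ and consider
\be
\begin{split}
    H & = \half \sum_a \theta_a^2 + \sum_a W(\lambda_a)
        + \sum_{a < b}
        \big( V(\lambda_a - \lambda_b) + V(\lambda_a + \lambda_b) \big)
    \qquad \text{and} \\
    H & = \sum_a \cosh(\theta_a) \big( 1 + W(\lambda_a) \big)^\half
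        \prod_{b \neq a} \big( 1 + V(|\lambda_a - \lambda_b|) \big)^\half
        \big( 1 + V(\lambda_a + \lambda_b) \big)^\half.
\end{split}
\label{H_half}
\ee
The system of \cite{Pusztai18} is the last one, with
$V = \sin^2(\mu)/\sinh^2(x)$ and $W = \sin^2(\nu)/\sinh^2(2x)$. We treat the
Newtonian and the relativistic cases together, writing $v(\theta) = \theta$ and
$v(\theta) = \sinh(\theta)$, respectively, for the velocity of a free particle.

The arguments of $V$ and $W$ in $H$ will be called \emph{gaps}. On each energy
surface the rapidities are bounded and the gaps are bounded away from zero, so
the flow is complete. A \emph{scattering orbit} is an orbit along which, as
$t \to \pm\infty$, the rapidities tend to limits $\theta^\pm$ and each gap
divided by $|t|$ tends to a positive limit. Such an orbit is
\emph{non-diffractive} if $\theta^+$ is a permutation of $\theta^-$, up to signs
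in the case of the half-line. The system is non-diffractive if all its
scattering orbits are. Every pure soliton system has this property.

We prove in Theorem \ref{THEOREM_line} that a system \eqref{H_line} with
$n \geq 3$ is non-diffractive if and only if
\be
    V(x) = \frac{g^2}{x^2}
    \quad \text{or} \quad
    V(x) = \frac{g^2}{\sinh^2(a x)}
    \qquad (g, a > 0).
\label{V_list}
\ee
In Theorem \ref{THEOREM_half} we prove that a system \eqref{H_half} with
$n \geq 3$ and a non-oscillating wall is non-diffractive if and only if $V$ is
one of these functions and, respectively,
\be
    W(x) = \frac{\alpha}{x^2}
    \quad \text{or} \quad
    W(x) = \frac{\alpha}{\sinh^2(a x)} + \frac{\beta}{\cosh^2(a x)}
    \qquad (\alpha > 0, \ \alpha + \beta \geq 0).
\label{W_list}
\ee

The paper is organized as follows. Section \ref{SECTION_Preliminaries}
describes the orbits that consist of well separated collisions. In Section
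\ref{SECTION_line} we express three-body diffraction as the integral of a
function of the positions along the orbit. Since the tail of $V$ may be very
irregular, we do not expand this integral for single orbits. We average it over
a stationary beam of orbits, with a weight adapted to $V$. Section
\ref{SECTION_half} treats the wall by means of a similar integral, and Section
\ref{SECTION_Discussion} lists some consequences and open problems.

\section{Preliminaries}
\label{SECTION_Preliminaries}
Throughout the paper $C$ denotes a positive constant that may change from line
to line.

\subsection{Two-body collisions}
\label{SUBSECTION_two_body}
For $e > 0$ let $z_e(\tau)$ be the solution of
\be
    z'' = -\frac{V'(z)}{2e}, \qquad V(z(0)) = e, \qquad z'(0) = 0.
\label{z_e}
\ee
It is even and satisfies $(z')^2 = 1 - V(z)/e$, whence
$z_e(\tau) = |\tau| + O(1)$.

Consider two particles on the line at distance $z$, with rapidities
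$\Theta \pm p$. Then $\Theta$ is conserved, and $H$ equals
$\Theta^2 + p^2 + V(z)$ or $2 \cosh(\Theta) \cosh(p) (1 + V(z))^{1/2}$. Hence the
collision exchanges the asymptotic rapidities $k > k'$. The midpoint moves with
the constant velocity $(v(k) + v(k'))/2$. Measuring time from the turning
point, we have
\be
    z = z_{e(k - k')}(\tau), \qquad \tau = \big( v(k) - v(k') \big) t,
    \qquad e(\Delta) = \Delta^2/4 \ \text{ or } \ \sinh^2(\Delta/2).
\label{two_body}
\ee
For fixed $\Theta$ the variables $z$ and $p$ are conjugate, so
$\dd z \, \dd p = \dd t \, \dd H$. This gives
\be
    \dd z \, \dd \theta_1 \, \dd \theta_2 = \dd \tau \, \dd k \, \dd k'.
\label{Jacobian}
\ee
Similarly, one particle on the half-line with asymptotic rapidities $\mp k$ has
position $z_e(v(k) t)$. Here $W$ replaces $V$ in \eqref{z_e}, and $e = k^2/2$ or
$e = \sinh^2(k)$.

The following continuous function of $e$ will occur several times:
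\be
    \Phi_V(e) = \int_\bR (x V' + 2V)\big|_{x = z_e(\tau)} \, \dd \tau
    = 2 \int_{V < e} \frac{x V' + 2V}{\sqrt{1 - V/e}} \, \dd x.
\label{Phi}
\ee

\begin{LEMMA}
\label{LEMMA_Phi}
We have $\int_0^E |\Phi_V(e)| \, \dd e = o(E)$ as $E \to 0$. If $\Phi_V$
vanishes identically, then $V = g^2/x^2$ for some $g > 0$.
\end{LEMMA}

\begin{proof}
Since $\int_V^E (1 - V/e)^{-1/2} \dd e \leq 2E$, the integral in question is at
most $4E \int_{V < E} |x V' + 2V| \, \dd x = o(E)$. Next, by Fubini's theorem,
\[
    \int_0^E \frac{\Phi_V(e)}{\sqrt{e (E - e)}} \, \dd e
    = 2\pi \int_{V < E} (x V' + 2V) \, \dd x.
\]
If the left hand side vanishes for all $E$, then $x V' + 2V = 0$.
\end{proof}

\subsection{Well separated collisions}
Take any of the systems \eqref{H_line}, \eqref{H_half}, and a point $\xi$ in the
closure of its configuration space. Consider initial data depending on
$R \to \infty$, such that $\lambda(0) - R\xi$ and $\theta(0)$ converge. Delete
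from $H$ each $V$ and $W$ whose gap does not vanish at $\xi$. The resulting
\emph{decoupled} system consists of independent clusters, each of which is a
smaller system on the line or on the half-line. Assume that the limiting data
put every cluster on a scattering orbit, and collect the asymptotic rapidities
of the clusters into two vectors $k^\pm \in \bR^n$.

Fold the rays $\xi + t \, v(k^\pm)$, $\pm t \geq 0$, into the closed
configuration space by permutations, and on the half-line also by sign changes.
We call the resulting broken line $Y(t)$ the \emph{skeleton}. It is
\emph{simple} if neither ray is parallel to a hyperplane on which a gap
vanishes, and for $t \neq 0$ the rays cross these hyperplanes one at a time.
Each crossing is then an \emph{event}, at which two points exchange their
rapidities or one point is reflected by the wall.

\begin{LEMMA}
\label{LEMMA_skeleton}
Suppose that the skeleton is simple, and let $\delta > 0$. For every
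sufficiently large $L$, and then for all sufficiently large $R$, the orbit is a
scattering orbit with the following properties.
\begin{enumerate}
\item[(a)] The time axis is divided into flights, one for each leg of the
skeleton, and intervals of bounded length separating them. During a flight all
gaps are at least $L$, and $\theta$ and $\dot\lambda$ are within $\delta$ of
their values on the leg.
\item[(b)] On the interval containing $t = 0$ the motion converges, as
$R \to \infty$ and after translation, to the decoupled motion. On the interval
belonging to an event one gap is at most $L$, the others are of order $R$, and
the motion converges to the corresponding collision of Subsection
\ref{SUBSECTION_two_body}, the other particles being free.
\item[(c)] We have $|\lambda(t) - R \, Y(t/R)| \leq \delta |t| + C$ for all $t$,
with $C$ independent of $R$.
\end{enumerate}
If the only interaction in the decoupled system is that of one pair, these
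statements hold locally uniformly in the limiting data.
\end{LEMMA}

\begin{proof}
It is enough to consider $t \geq 0$. The functions $V$, $W$ and their first
derivatives tend to zero at infinity. So on bounded time intervals the vector
field differs from the decoupled one by $o(1)$, and the motion converges to the
decoupled motion. Given a small $\eta > 0$, take $L$ so large that
$V(L) + W(L) \leq \eta$, and that the clusters have rapidities within $\eta$ of
$k^+$ when their smallest gap passes $L$ for the last time. The first flight
starts at this moment.

As long as all gaps are at least $L$, Hamilton's equations give
\[
    |\dot\lambda - v(\theta)| \leq C \eta
    \midand
    |\dot\theta| \leq C \sum |V'(\text{gap})| + C \sum |W'(\text{gap})|.
\]
As long as, in addition, $\theta$ stays in a fixed small neighborhood of its
value on the leg, every gap is monotone with speed bounded below. This is
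because the ray is parallel to none of the hyperplanes. Integrating the second
inequality, we see that $\theta$ changes by at most
$C (V(L) + W(L)) \leq C \eta$. By continuity, $\theta$ therefore stays in the
neighborhood until some gap returns to $L$.

Since the skeleton is simple, this is the gap of the next event. It reaches $L$
within $O(\eta R)$ of the time and place predicted by the skeleton, and all other
gaps are then of order $R$. For a bounded time the orbit now follows a single
collision up to an error $o(1)$. The gap returns to $L$ with the two rapidities
exchanged, or with one reversed, and the next flight begins. After the finitely
many events all gaps increase forever and $\theta$ converges. This proves (a)
and (c). As $\eta$ is arbitrary, the rapidities entering each collision converge
to those of the skeleton, which proves (b). In the case of one pair all
constants are locally uniform in the data.
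\end{proof}

\subsection{Reducing the number of particles}
Let $\cO$ be the set of triples $k = (k_1 > k_2 > k_3)$ such that
$k_1 + k_2 + k_3 \neq 0$ and the six numbers $v(k_a) + v(k_b)$, $a \leq b$, are
distinct and non-zero. It is open and dense among the decreasing triples.

\begin{PROPOSITION}
\label{PROPOSITION_reduction}
Suppose that one of the systems \eqref{H_line}, \eqref{H_half} is
non-diffractive for some $n \geq 3$. Then the corresponding three-particle
system on the line has the following property.
\begin{enumerate}
\item[(ND)] Every scattering orbit whose limits $\theta^+$ and $\theta^-$,
arranged in decreasing order, lie in $\cO$ is non-diffractive.
\end{enumerate}
In the case \eqref{H_half}, the two-particle system on the half-line is
non-diffractive as well.
\end{PROPOSITION}

\begin{proof}
Use the given three-particle orbit as a cluster at position $R$, and add $n - 3$
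free particles with generic rapidities and generic positions of order $R$. On
the half-line, the events among the three particles occur at times of the form
$-2/(v(k_a) + v(k_b))$, which are distinct. So in both cases the skeleton is
simple. By Lemma \ref{LEMMA_skeleton}, as $R \to \infty$ the asymptotic
rapidities of the $n$-particle orbit tend to those of the cluster together with
those of the added particles, up to order and, on the half-line, up to signs.
Hence $\theta^+$ and $\theta^-$ agree up to order and signs. No sign can change,
because $\sum \theta_a$ is conserved in the cluster and no non-empty subset of a
triple in $\cO$ has zero sum. For the last claim, use a two-particle scattering
orbit as a cluster at the wall.
\end{proof}

\section{Particles on the line}
\label{SECTION_line}
In this section we consider three particles on the line, with gaps
$x = \lambda_2 - \lambda_3$, $y = \lambda_1 - \lambda_2$ and $x + y$. Until the
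final theorem we assume (ND).

\subsection{The diffraction integral}
Write $V_{ab} = V(|\lambda_a - \lambda_b|)$ and
$\partial_a = \partial/\partial\lambda_a$. With $\{a, b, c\} = \{1, 2, 3\}$, put
\be
\begin{split}
    D = \sum_a \partial_a (V_{ab} V_{ac})
    & = V'(x) [V(y) - V(x + y)] - V'(y) [V(x) - V(x + y)] \\
    & \quad - V'(x + y) [V(x) - V(y)].
\end{split}
\label{D}
\ee
Note that $D(y, x) = -D(x, y)$. The condition $D \equiv 0$ is the classical
functional equation of the subject \cite{Braden, RS}. Absence of diffraction
gives only an integrated version of it.

\begin{LEMMA}
\label{LEMMA_D}
Along every non-diffractive scattering orbit, $\int_\bR D \, \dd t = 0$.
\end{LEMMA}

\begin{proof}
In the Newtonian case let
$J = \theta_1 \theta_2 \theta_3 - \sum_a \theta_a V_{bc}$. The terms of $\dot J$
that are quadratic in the rapidities cancel, and
$\dot J = \sum_a V_{bc} \, \partial_a (V_{ab} + V_{ac}) = -D$. In the
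relativistic case write $H = \sum_a u_a \cosh(\theta_a)$ and let
$J = \sum_a u_a \sinh(\theta_a)$. Hamilton's equations give
\[
    \frac{\dd}{\dd t} \big( u_a \sinh(\theta_a) \big)
    = -\half \partial_a u_a^2 - \half \sum_{b \neq a}
        u_a u_b \cosh(\theta_a + \theta_b) \, \partial_a \ln(1 + V_{ab}).
\]
The last terms are antisymmetric in $a$ and $b$, so
$\dot J = -\half \sum_a \partial_a u_a^2 = -D/2$. In both cases the limits of $J$
as $t \to \pm\infty$ are given by the same symmetric function of $\theta^\pm$.
\end{proof}

We apply this to the following orbits. For $k \in \cO$ write $v_a = v(k_a)$,
$e_{ab} = e(k_a - k_b)$ and
\be
    s = v_1 - v_3, \qquad
    \sigma_+ = \frac{v_1 - v_2}{s}, \qquad
    \sigma_- = \frac{v_2 - v_3}{s}, \qquad
    w = \sigma_- - \half \in \Big( -\half, \half \Big).
\label{sigma}
\ee
Thus $\sigma_+ + \sigma_- = 1$. For large $r$ let $\Gamma_{k,r}$ be the orbit
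with initial data
\be
    \theta_1 = k_2, \qquad \theta_2 = \theta_3 = \frac{k_1 + k_3}{2}, \qquad
    V(x) = e_{13}, \qquad y + \frac{x}{2} = r.
\label{Gamma}
\ee
At time zero the particles $2$ and $3$ are at the turning point of a collision,
and particle $1$ is far away. The decoupled motion is
\be
    x = z_{e_{13}}(\tau), \qquad y + \frac{x}{2} = r + w \tau,
    \qquad \tau = s t.
\label{decoupled}
\ee
The skeleton, with $R = r$, is simple. For $\pm t > 0$ it starts with $x = s|t|$
and $y = r - \sigma_\pm s |t|$. It has one event on each side, at $y = 0$ and
$x = r/\sigma_\pm$, and beyond it both $x$ and $y$ increase with $|t|$.

Let $K \subset \cO$ be compact, and fix $c < 1$ with $c > \sigma_\pm$ on $K$.
There is an $r_0$ such that for $k \in K$ and $r \geq r_0$ the following hold,
with uniform constants.
\begin{enumerate}
\item[(O1)] $\Gamma_{k,r}$ is a scattering orbit, and $\int D \, \dd t = 0$ along
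it.
\item[(O2)] For $|t| \geq C$, both $x$ and $x + y$ increase with $|t|$ at a rate
of at least $1/C$.
\item[(O3)] We have $r \leq y + c x + C$ for all $t$.
\end{enumerate}
Here (O1) follows from Lemma \ref{LEMMA_skeleton}, (ND) and Lemma \ref{LEMMA_D}.
For (O2) we use parts (a) and (b) of Lemma \ref{LEMMA_skeleton}, and the fact
that during a two-body collision both velocities lie between their asymptotic
values. Finally, (O3) follows from part (c), since $y + c x \geq r + |t|/C$ on
the skeleton.

\subsection{A lower bound on the tail}
We measure the decay of $V$ by the number
\be
    \kappa = \sup \Big\{ \gamma \geq 0 \ \Big| \
        \int_1^\infty e^{\gamma x} |V'(x)| \, \dd x < \infty \Big\}.
\label{kappa}
\ee

\begin{PROPOSITION}
\label{PROPOSITION_tail}
We have $V(\rho - 1) \leq C V(\rho)$ for all large $\rho$. In particular,
$\kappa$ is finite.
\end{PROPOSITION}

\begin{proof}
Fix $k \in \cO$ and a large $L$. Let $[t_0, t_1]$ be the first flight of
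$\Gamma_{k,r}$ in positive time, so that $x(t_0) = L = y(t_1)$. By Lemma
\ref{LEMMA_skeleton} there is an $s_0 > 0$ such that, on this flight,
\be
    \dot x \geq s_0 \midand 1/C \leq -\dot y \leq c s_0.
\label{flight}
\ee
The time $t_0$ is bounded. So by (O2) there is a constant $C_0$ such that, with
$\rho = r - C_0$, we have $y \geq \rho$ on $[0, t_0]$ and $x + y \geq \rho$ for all
$t \geq 0$. Also $x(t_1) \geq \rho$, because $x(t_1)/r \to 1/\sigma_+ > 1$.

We estimate $\int_0^\infty D \, \dd t$ from below. On $[0, t_0]$ we have
$x \leq y$, and so $D \geq -|V'(x)| V(y) \geq -C V(\rho)$. On $[t_1, \infty)$ we
have $D \geq -C |V'(x)| - C |V'(x + y)|$, and by (O2) the integral of this is at
least $-C V(\rho)$. On the flight,
\[
    D \geq -|V'(x)| V(y) + V(x) |V'(y)| - V(x + y) |V'(y)| - V(y) |V'(x + y)|.
\]
The last two terms again contribute at least $-C V(\rho)$. Let $I_1$ and $I_2$ be
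the integrals of $|V'(x)| V(y)$ and of $V(x) |V'(y)|$ over the flight.
Integrating the time derivative of $V(x) V(y)$ and using \eqref{flight}, we find
\[
    0 \leq V(L) V(\rho) - s_0 I_1 + c s_0 I_2.
\]
Therefore $\int_0^\infty D \, \dd t \geq (1 - c) I_2 - C V(\rho)$.

The gap $y$ crosses the interval $[\rho - 1, \rho]$ within a bounded time after
$t_0$, while $x$ is still bounded. Hence $I_2 \geq (V(\rho - 1) - V(\rho))/C$. The
same estimates hold for negative times, and (O1) gives the claimed inequality.
By iteration $V(x) \geq e^{-Cx}$ for large $x$, so $\kappa < \infty$.
\end{proof}

\subsection{Weights adapted to the tail}
We need weights whose logarithmic derivative is close to $\kappa$ and which move
the mass of $|V'|$ to infinity. For $\kappa = 0$ we use a truncated exponential,
a device taken from the work of Foss and Korshunov \cite{FK} on heavy-tailed
distributions.

\begin{LEMMA}
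\label{LEMMA_weights}
Let $0 < c < 1$. For all small $\eps > 0$ there are positive non-decreasing
locally Lipschitz functions $\psi = \psi_\eps$ and $\omega = \omega_\eps$ on
$(0, \infty)$ with the following properties.
\begin{enumerate}
\item[(a)] $\int_1^\infty \psi |V'| \, \dd r = 1$, and $\psi \to 0$ uniformly on
bounded sets as $\eps \to 0$.
\item[(b)] $|\psi'(r)/\psi(r) - \kappa| \leq \eps + 2/r$ almost everywhere.
\item[(c)] $\psi(y + c x) \leq \omega(x) \psi(y)$ for $y \geq x$, and
$\int_L^\infty x \omega |V'| \, \dd x \to 0$ as $L \to \infty$, uniformly in
$\eps$.
\item[(d)] If $\kappa = 0$, then $\psi$ is convex and $\psi(0+) = 0$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
If $\kappa > 0$, put
$\psi(r) = \eps \min(e^{(\kappa + \eps) r}, b \, e^{(\kappa - \eps) r})$. If
$\kappa = 0$, put
\[
    \psi(r) = \int_0^r \big( e^{\eps \min(h, b)} - 1 \big) \, \dd h.
\]
In both cases $\int_1^\infty \psi |V'|$ is a finite continuous function of
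$b \geq 0$. It vanishes at $b = 0$, and by \eqref{kappa} it tends to infinity with
$b$. So we can choose $b$ to make it equal to $1$. Then (a) and (d) hold. For
$\kappa > 0$, (b) is clear and (c) holds with
$\omega(x) = e^{(\kappa + \eps) c x}$.

Let $\kappa = 0$ and write $m(r) = \eps \min(r, b)$. For $\gamma \geq 1$ and
$m \geq 0$ we have $e^{\gamma m} - 1 \leq \gamma e^{(\gamma - 1) m} (e^m - 1)$.
Substituting this in the integral for $\psi(\gamma y)$ gives
\[
    \psi(\gamma y) \leq \gamma^2 e^{(\gamma - 1) m(y)} \psi(y).
\]
Letting $\gamma \to 1$ we get (b). Taking $\gamma = 1 + c x/y$ we get the first
part of (c) with $\omega = 4 e^{c m}$, because $m(y)/y \leq m(x)/x$. Now fix
$c < c' < 1$. Integration over $[c' x, x]$ shows that
$\psi(x) \geq (1 - c') x (e^{c' m(x)} - 1)$. Hence
$\int_1^\infty x e^{c' m} |V'| \leq C$ by (a). H\"older's inequality then gives
\[
    \int_L^\infty x \omega |V'| \, \dd x
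    \leq C \Big( \int_L^\infty x |V'| \, \dd x \Big)^{1 - c/c'},
\]
which completes the proof.
\end{proof}

\subsection{Averaging over a beam}
Define
\be
    N_\kappa(x) = \frac{2}{\kappa} \sinh\Big( \frac{\kappa x}{2} \Big) V'(x)
        + 2 \cosh\Big( \frac{\kappa x}{2} \Big) V(x),
    \qquad N_0(x) = x V'(x) + 2 V(x),
\label{N}
\ee
and
\be
    M(e, w) = \int_\bR e^{-\kappa w \tau} N_\kappa(z_e(\tau)) \, \dd \tau.
\label{M}
\ee
By \eqref{kappa}, this integral converges absolutely and locally uniformly for
$e > 0$ and $|\mathrm{Re} \, w| < 1/2$. For $\kappa = 0$ it equals $\Phi_V(e)$.

\begin{PROPOSITION}
\label{PROPOSITION_beam}
Let $k \in \cO$. If $\kappa > 0$, then $M(e_{13}, w) = 0$. If $\kappa = 0$, then
\be
    |\Phi_V(e_{13})|
    \leq \sigma_+ |\Phi_V(e_{12})| + \sigma_- |\Phi_V(e_{23})|.
\label{Phi_inequality}
\ee
\end{PROPOSITION}

\begin{proof}
Let $\chi \geq 0$ be a continuous function supported in the interior of a compact
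set $K \subset \cO$. Take $c$ and $r_0$ as in (O1)--(O3), and $\psi$ from Lemma
\ref{LEMMA_weights}. We work in the reduced phase space with coordinates
$(x, y, \theta_1, \theta_2, \theta_3)$, where the flow preserves the Lebesgue
measure.

By (O2), an orbit $\Gamma_{k,r}$ can meet the set of initial points
\eqref{Gamma} only within a bounded time interval. On this interval
$\theta_2 - \theta_3$ is strictly increasing, provided that $r_0$ is large. So the
map $(k, r, t) \mapsto \Gamma_{k,r}(t)$ is injective on
$K \times [r_0, \infty) \times \bR$, and its Jacobian does not depend on $t$.
Define a function $F$ by
\[
    F = \chi(k) \psi(r) \ \text{ on } \Gamma_{k,r}
    \quad (k \in K, \ r \geq r_0),
    \qquad F = 0 \ \text{ elsewhere}.
\]
On its support the energy is bounded. By (O3) and Lemma
\ref{LEMMA_weights}(b),
\be
    F \leq C \psi(y + c x).
\label{F_bound}
\ee
In particular, $F \to 0$ uniformly on bounded sets as $\eps \to 0$. The estimates
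below show that $F D$ is integrable, so (O1) and Fubini's theorem give
\be
    \int F D \, \dd x \, \dd y \, \dd \theta = 0.
\label{beam}
\ee
We fix a large $L$, split the integral into three regions, and let $\eps \to 0$.
Bounded sets make no contribution to the limit.

\emph{The region $x, y \geq L$.} For $x \leq y$, formula \eqref{D} gives
\be
    |D| \leq |V'(x)| \int_0^x |V'(y + h)| \, \dd h
        + V(x) \big( |V'(y)| + |V'(y + x)| \big).
\label{D_bound}
\ee
By Lemma \ref{LEMMA_weights} we have
$\int_x^\infty \psi(y + c x) |V'(y + h)| \, \dd y \leq \omega(x)$ for all
$h \geq 0$. For $x \geq y$ we use the antisymmetry of $D$ and the inequality
$y + c x \leq x + c y$. Since $\omega$ is non-decreasing, the contribution of the
region is at most
\be
    C \int_L^\infty (x |V'| + 2V) \, \omega \, \dd x
    \leq 3 C \int_L^\infty x \omega |V'| \, \dd x.
\label{far}
\ee
This tends to zero as $L \to \infty$, uniformly in $\eps$.

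\emph{The region $x \leq L$.} Every point $(x, \theta)$ lies on a decoupled orbit.
In this way it determines coordinates $(k, \tau)$, with $k_2 = \theta_1$, and
$\dd x \, \dd \theta = \dd \tau \, \dd k$ by \eqref{Jacobian}. Suppose that $y$ is
large and that $F$ or $\chi(k)$ is non-zero at the point. Then the true orbit
through the point reaches $\theta_2 = \theta_3$ transversally within a bounded
time. By \eqref{decoupled} it does so with the parameters $k + o(1)$ and
$r = y + x/2 - w \tau + o(1)$. Using Lemma \ref{LEMMA_weights}(b), we obtain
\[
    F = \psi(y) \big( \chi(k) e^{\kappa (x/2 - w \tau)} + o(1) \big),
\]
uniformly as $y \to \infty$ and $\eps \to 0$. In the same limit
\be
    D = V'(x) \int_0^x |V'(y + h)| \, \dd h
        + (V(x) + o(1)) |V'(y)| + (V(x) + o(1)) |V'(y + x)|.
\label{D_strip}
\ee
By parts (a) and (b) of Lemma \ref{LEMMA_weights},
$\int_1^\infty \psi(y) |V'(y + h)| \, \dd y \to e^{-\kappa h}$ uniformly for
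$0 \leq h \leq L$. Since
\[
    V'(x) \int_0^x e^{-\kappa h} \, \dd h + V(x) (1 + e^{-\kappa x})
    = e^{-\kappa x/2} N_\kappa(x),
\]
the contribution of the region tends to
$\int \chi(k) M^L(e_{13}, w) \, \dd k$. Here $M^L$ is the integral \eqref{M}
restricted to $z_e(\tau) \leq L$.

\emph{The region $y \leq L$.} If $\kappa > 0$, then \eqref{F_bound} and Lemma
\ref{LEMMA_weights}(b) give $F = o(\psi(x))$ as $x \to \infty$. By
\eqref{D_bound}, with $x$ and $y$ interchanged, the contribution tends to zero.
Letting $L \to \infty$ in \eqref{beam}, we get
$\int \chi(k) M(e_{13}, w) \, \dd k = 0$. As $\chi$ is arbitrary, this proves the
first claim.

Let $\kappa = 0$. Each orbit of the beam with large $r$ visits the region twice.
At the visit in positive time, the particles $1$ and $2$ collide with asymptotic
rapidities $k_1, k_2$, and the third has rapidity $k_3$, up to $o(1)$. At the
visit in negative time they collide with $k_2, k_3$, and the third has $k_1$. At
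these visits $r = (\sigma_\pm + o(1)) x$. Conversely, apply Lemma
\ref{LEMMA_skeleton} to a point of either kind with large $x$. It shows that the
orbit through this point passes through a point \eqref{Gamma} with nearby $k$.
On each of the two parts of the region we use the coordinates $(k, \tau)$ of the
collision of $1$ and $2$, so that $\dd y \, \dd \theta = \dd \tau \, \dd k$.

By convexity, $\psi' \leq \psi(x)/((1 - c) x)$ on $(0, c x]$. Therefore
\[
    F = \chi(k) \psi(\sigma_\pm x) + o(\psi(x)) \qquad (x \to \infty).
\]
For the same reason, uniformly for $0 \leq h \leq L$,
\[
    \int_1^\infty \psi(\sigma_\pm x) |V'(x + h)| \, \dd x = j_\pm + o(1),
    \qquad
    j_\pm = \int_1^\infty \psi(\sigma_\pm x) |V'(x)| \, \dd x.
\]
Convexity and $\psi(0+) = 0$ also give $0 \leq j_\pm \leq \sigma_\pm$. Now use
\eqref{D_strip} with $x$ and $y$ interchanged and the sign reversed. The
contribution of the region is
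\[
    -\int \chi(k) \big( j_+ M^L(e_{12}, 0) + j_- M^L(e_{23}, 0) \big) \, \dd k
    + o(1).
\]
Letting first $\eps \to 0$ and then $L \to \infty$ in \eqref{beam}, we obtain
\[
    \Big| \int \chi \, \Phi_V(e_{13}) \, \dd k \Big|
    \leq \int \chi \,
    \big( \sigma_+ |\Phi_V(e_{12})| + \sigma_- |\Phi_V(e_{23})| \big) \, \dd k.
\]
Concentrating $\chi$ at a point gives \eqref{Phi_inequality}.
\end{proof}

\subsection{The pair interaction}
We can now prove the main result of the paper.

\begin{THEOREM}
\label{THEOREM_line}
Let $V$ be admissible, and let $H$ be either of the Hamiltonians
\eqref{H_line}. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The system is non-diffractive for some $n \geq 3$.
\item[(ii)] The system is non-diffractive for all $n$.
\item[(iii)] $V(x) = g^2/x^2$ or $V(x) = g^2/\sinh^2(a x)$, with $g, a > 0$.
\end{enumerate}
Moreover, \emph{(iii)} already follows from \emph{(ND)}.
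\end{THEOREM}

\begin{proof}
In the cases (iii) there are $n$ first integrals which tend, as all gaps go to
infinity, to the elementary symmetric functions of the $\theta_a$, or of the
$e^{\theta_a}$ in the relativistic case \cite{Moser, Calogero, RS}. So (iii)
implies (ii), which implies (i). By Proposition \ref{PROPOSITION_reduction} it
remains to derive (iii) from (ND). We know from Proposition
\ref{PROPOSITION_tail} that $\kappa < \infty$.

Suppose that $\kappa > 0$. As $k$ varies over all decreasing triples,
$(e_{13}, w)$ takes all values in $(0, \infty) \times (-1/2, 1/2)$. By Proposition
\ref{PROPOSITION_beam} and continuity, $M$ vanishes on this set. Since $M$ is
holomorphic in $w$, it vanishes for imaginary $w$ too. Hence the integrable
function $N_\kappa \circ z_e$ has zero Fourier transform. As $e$ is arbitrary,
$N_\kappa = 0$ on $(0, \infty)$. This says that
$V'/V = -\kappa \coth(\kappa x/2)$, so $V = g^2/\sinh^2(\kappa x/2)$.

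Suppose that $\kappa = 0$. By continuity, \eqref{Phi_inequality} holds for all
decreasing triples. For equally spaced triples it gives
$|\Phi_V(e(\Delta))| \leq |\Phi_V(e(\Delta/2))|$ for every $\Delta > 0$. Hence the
mean of $|\Phi_V \circ e|$ over $[\Delta, 2\Delta]$ is at most its mean over
$[2^{-j} \Delta, 2^{1 - j} \Delta]$. The latter tends to zero as $j \to \infty$ by
the first part of Lemma \ref{LEMMA_Phi}. So $\Phi_V \equiv 0$, and the second
part gives $V = g^2/x^2$.
\end{proof}

\section{Particles on the half-line}
\label{SECTION_half}
We say that the wall $W$ is \emph{non-oscillating} if it is smooth and every
finite linear combination of $W$ and its derivatives with real polynomial
coefficients is, for large $x$, either identically zero or free of zeros. This
holds whenever the germ of $W$ at infinity lies in a Hardy field. In particular,
it holds if the tail of $W$ is built from powers, exponentials and logarithms by
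real arithmetic operations and composition. No rate of decay is prescribed.

For such a wall every derivative $W^{(j)}$ is eventually monotone, and so tends to
zero. Integration by parts, starting from \eqref{admissible}, shows that
\be
    m(x) = \sum_{j = 0}^3 x^j |W^{(j)}(x)|
    \quad \text{satisfies} \quad
    \int_1^\infty m \, \dd x < \infty
    \midand
    x \, m(x) \to 0.
\label{m}
\ee
Let $q$ be a combination as above that is not eventually zero. Then $x^2 q$ is
eventually monotone. Also, $q'/q$ has a limit in $[-\infty, \infty]$, because
$q' - \gamma q$ is eventually of one sign or zero for every real $\gamma$.

In this section we consider two particles, with $x = \lambda_1$, $y = \lambda_2$
and $z = x - y$. Until the final theorem we assume that $W$ is non-oscillating
and that the two-particle system is non-diffractive.

\subsection{The diffraction form}
Let $B = V(x + y) - V(x - y)$ and $S = V(x + y) + V(x - y)$, so that $S_x = B_y$
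and $S_y = B_x$. Define the one-form
\be
    A_W = \big( W'(x) B + 2 W(x) B_x \big) \dd y
        + \big( W'(y) B + 2 W(y) B_y \big) \dd x,
\label{A}
\ee
which is linear in $W$. Its closedness is the functional equation of type $B_2$
in \cite{OOS}. Comparing coefficients, one finds that
\be
    A_W = \dd \Psi - C_- \, \dd(x + y) - C_+ \, \dd(x - y),
    \qquad \Psi = (W(x) + W(y)) S,
\label{A_reduced}
\ee
where
\be
    C_\mp = \big( W'(x) \pm W'(y) \big) V(x \mp y)
        + \big( W(x) - W(y) \big) V'(x \mp y).
\label{C}
\ee

\begin{LEMMA}
\label{LEMMA_A}
The integral of $A_W$ along every scattering orbit is zero. If $V$ is one of the
functions \eqref{V_list}, the same is true of $A_V$.
\end{LEMMA}

\begin{proof}
In the Newtonian case put $h_a = \theta_a^2/2 + W(\lambda_a)$. Then
$\dot h_1 = -\theta_1 B_y$ and $\dot h_2 = -\theta_2 B_x$. It follows that
$J = 2 h_1 h_2 + \theta_1 \theta_2 B + B^2/2$ satisfies $\dd J = -A_W$ along
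orbits.

In the relativistic case put $\varphi_\pm = 1 + V(x \pm y)$,
$\varphi'_\pm = V'(x \pm y)$, and
\[
    h_a = (1 + W(\lambda_a))^\half \cosh(\theta_a), \qquad
    s_a = (1 + W(\lambda_a))^\half \sinh(\theta_a).
\]
Let $\ell_a = \half (h_1 + h_2) \, \partial_a \ln(\varphi_+ \varphi_-)$. With
$\dd T = (\varphi_+ \varphi_-)^{1/2} \dd t$, Hamilton's equations read
\[
    \dd \lambda_a = s_a \, \dd T, \qquad
    \dd h_a = -s_a \ell_a \, \dd T, \qquad
    \dd s_a = -\Big( h_a \ell_a + \half W'(\lambda_a) \Big) \dd T.
\]
Using $h_a^2 - s_a^2 = 1 + W(\lambda_a)$, we find that
$J_\pm = \varphi_\pm (h_1 h_2 \pm s_1 s_2)$ satisfies
\[
    \dd J_\pm
    = \mp \Big( \varphi'_\pm (1 + W(x)) + \half \varphi_\pm W'(x) \Big) \dd y
      - \Big( \varphi'_\pm (1 + W(y)) \pm \half \varphi_\pm W'(y) \Big) \dd x.
\]
Hence $J = J_+ + J_- + S$ satisfies $\dd J = -A_W/2$. The limits of $J$ are the
values at $\theta^\pm$ of $\theta_1^2 \theta_2^2/2$ in the first case, and of
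$2 \cosh(\theta_1) \cosh(\theta_2)$ in the second. They are equal, which proves
the first claim.

The even functions \eqref{V_list} satisfy the addition formula $D = 0$ for any
three distinct points \cite{Braden}. For the points $x, \pm y, 0$ it says that
$C_\mp = (\partial_x \pm \partial_y) V(x) V(y)$ when $W = V$. By
\eqref{A_reduced}, $A_V$ is then the differential of $\Psi - 2 V(x) V(y)$, a
function that tends to zero at both ends of a scattering orbit.
\end{proof}

Fix rapidities $k_1 > k_2 > 0$ and put $v_a = v(k_a)$. We use orbits whose
skeleton has the following four corners, in order of time. First the slow point
is reflected, while the fast one is at $R v_1/v_2$. Then the two points meet
head-on at the position $r$. Then the fast point is reflected, while the slow
one is at $R$. Finally the fast point overtakes the slow one at the position
$r'$. Here
\be
    r = \frac{v_1}{v_1 + v_2} R < R < r' = \frac{v_1}{v_1 - v_2} R.
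\label{corners}
\ee
This skeleton is simple. We may prescribe the initial data at the turning point
of any one of the four collisions, and apply Lemma \ref{LEMMA_skeleton} with the
origin of time there.

\subsection{The hyperbolic case}
Let $V = g^2/\sinh^2(a x)$. By rescaling the positions and the time we may assume
that $a = 1$. We first determine the tail of $W$.

\begin{PROPOSITION}
\label{PROPOSITION_wall_tail}
There are constants $\gamma \in \bR$ and $\eta \in (0, 2]$ such that
$U = W - \gamma V$ satisfies $|U(x)| + |U'(x)| = O(e^{-(2 + \eta) x})$ as
$x \to \infty$.
\end{PROPOSITION}

\begin{proof}
Let $q = W''' - 4 W'$. Suppose that $q = O(e^{-(2 + \eta) x})$ for some
$\eta \in (0, 2]$. Then $W'$ differs from
$\half \int_x^\infty \sinh(2(h - x)) q(h) \, \dd h$ by a multiple of $e^{-2x}$, and
the claim follows. Otherwise $q$ is not eventually zero, and $q'/q \to -\varkappa$
for some $\varkappa \in [0, 2]$. We show that this is impossible.

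Since $V' = -2 \coth(z) V$, two integrations by parts give
\be
    C_- = V(z) \int_y^x G(h) q(h) \, \dd h, \qquad
    G(h) = \frac{\cosh(z) - \cosh(2h - x - y)}{2 \sinh(z)}.
\label{G}
\ee
Note that $0 < G < 1/2$ on $(y, x)$. Put the origin of time at the head-on
collision, with $x + y = 2r$, and let $r \to \infty$. By Lemma \ref{LEMMA_A} and
\eqref{A_reduced},
\be
    \int C_- \, \dd(x + y) + \int C_+ \, \dd(x - y) = 0.
\label{wall_identity}
\ee
We have $|C_+| \leq C e^{-2(x + y)}$. On the skeleton $x + y \geq R$, and $x + y$
grows linearly on the two unbounded legs. By Lemma \ref{LEMMA_skeleton}(c) the
second integral is therefore $O(e^{-(2 + \delta) r})$ for some $\delta > 0$, and
so it is $o(|q(r)|)$.

For each $\eps > 0$, all large $r$, and all $h$ above a fixed positive bound, we
have $|q(h)| \leq C |q(r)| e^{-\varkappa (h - r) + \eps |h - r|}$. The velocities
are bounded, so \eqref{G} yields
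\be
    |C_-| \leq C |q(r)|
        \exp\big( -2z - \varkappa (y - r) + C' \eps |t| \big),
\label{C_bound}
\ee
with $C'$ independent of $\eps$. Moreover,
$q(r + h)/q(r) \to e^{-\varkappa h}$ locally uniformly in $h$.

Suppose that $\varkappa > 0$. On the skeleton, $2z + \varkappa (y - r)$ vanishes
at $t = 0$, is positive at the other three corners by \eqref{corners}, and grows
on the unbounded legs. Hence along the orbit it is at least $|t|/C - C$, and
\eqref{C_bound} allows us to use dominated convergence. Divided by $q(r)$, the
first integral in \eqref{wall_identity} tends to
\[
    (v_2 - v_1) \int_\bR V(z) \int_y^x G(h) e^{-\varkappa (h - r)} \, \dd h \, \dd t,
\]
taken along the decoupled collision. This number does not depend on $r$ and is
not zero, which contradicts \eqref{wall_identity}.

Suppose that $\varkappa = 0$. Cut the orbit at the reflection of the fast
particle. Each part contains one pair collision, and $z$ grows at least linearly
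with the time measured from it. So dominated convergence applies to each part.
For the second part we move the origin of time to the overtaking collision and
use its position $r'$, which obeys \eqref{corners} up to a factor $1 + o(1)$.
Since $V(z) \int_y^x G \, \dd h = -(z V' + 2V)/4$, formulae \eqref{two_body} and
\eqref{wall_identity} give
\[
    q(r) \, \frac{r}{r'} \, \Phi_V(e(k_1 + k_2))
    - q(r') \, \frac{r'}{r} \, \Phi_V(e(k_1 - k_2))
    = o(|q(r)|) + o(|q(r')|).
\]
The function $x^2 |q|$ is eventually monotone and tends to zero by \eqref{m}, so
$r'^2 |q(r')| \leq r^2 |q(r)|$. It follows that
\[
    |\Phi_V(e(k_1 + k_2))| \leq |\Phi_V(e(k_1 - k_2))|.
\]
The left hand side is positive, because $z V' + 2V < 0$. Keeping $k_1 + k_2$
fixed, we can make the right hand side arbitrarily small by Lemma
\ref{LEMMA_Phi}. This is again a contradiction.
\end{proof}

\begin{PROPOSITION}
\label{PROPOSITION_hyperbolic}
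The wall has the form $W = \alpha/\sinh^2(x) + \beta/\cosh^2(x)$.
\end{PROPOSITION}

\begin{proof}
Take $U$ and $\eta$ from Proposition \ref{PROPOSITION_wall_tail}. By Lemma
\ref{LEMMA_A}, $\int A_U = 0$ along every scattering orbit. Fix $k_1$, and let
$k_2$ be so small that $2 v_2 < \eta v_1$. Put the origin of time at the
reflection of the fast particle, with $x(0) = R$.

Along the orbit $|A_U| \leq C e^{-2x - \eta y} \, \dd t$. On the skeleton,
$2x + \eta y - 2R$ vanishes at $t = 0$ and grows on the unbounded legs. It is
positive at the other corners; at the head-on collision this is the condition
$2 v_2 < \eta v_1$. So $e^{2R} |A_U| \leq C e^{-|t|/C} \dd t$ by Lemma
\ref{LEMMA_skeleton}(c).

For fixed $t$ and $R \to \infty$ we have $x - R \to v_2 t$, while $y$ tends to the
one-particle orbit $y_0(t)$ with asymptotic speed $v_1$. Moreover,
$B \sim -8 g^2 e^{-2x} \sinh(2y)$ and $B_y \sim -16 g^2 e^{-2x} \cosh(2y)$.
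Dominated convergence gives
\[
    \int_\bR e^{-2 v_2 t} Z(y_0(t)) \, \dd t = 0,
    \qquad Z(y) = U'(y) \sinh(2y) + 4 U(y) \cosh(2y).
\]
The function $Z \circ y_0$ decays exponentially and does not depend on $v_2$. Its
two-sided Laplace transform vanishes on an interval, so $Z \circ y_0 = 0$. As
$k_1$ is arbitrary, $Z = 0$ on $(0, \infty)$. Hence $U$ is a multiple of
$4/\sinh^2(2y) = 1/\sinh^2(y) - 1/\cosh^2(y)$.
\end{proof}

\subsection{The rational case}
Here the two reflections dominate the pair collisions.

\begin{PROPOSITION}
\label{PROPOSITION_rational}
If $V = g^2/x^2$, then $W = \alpha/x^2$ for some $\alpha > 0$.
\end{PROPOSITION}

\begin{proof}
Let $\zeta$ be a smooth function of $y/x$ that equals $0$ for $y/x \leq 1/2$ and
$1$ for $y/x \geq 3/4$. Put $\tilde A = A_W - \dd(\zeta \Ps, \cdot)$ aside for a
moment and note the two descriptions of $A_W$ that we have. For $y \geq x/2$ we
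can use \eqref{A_reduced} and the identity
\[
    C_- = \frac{g^2}{z^3} \int_y^x (x - h)(h - y) W'''(h) \, \dd h,
\]
which together with \eqref{C} gives $|C_\pm| \leq C x^{-3} m(y)$ for large $x$. For
$y \leq 3x/4$ we can use \eqref{A}, with $|B| \leq C y x^{-3}$,
$|B_x| \leq C y x^{-4}$ and $|B_y| \leq C x^{-3}$. Hence the form
\[
    \tilde A = A_W - \dd(\zeta \Psi)
    = (1 - \zeta) A_W + \zeta (A_W - \dd \Psi) - \Psi \, \dd \zeta
\]
has coefficients bounded by $C x^{-3} (m(x) + m(y))$ for large $x$. Its integral
along every scattering orbit is zero.

Along the orbits described by \eqref{corners} we have $x \geq R/C$. By Lemma
\ref{LEMMA_skeleton} and \eqref{m}, the flights and the pair collisions
contribute at most $C \int_L^\infty m \, \dd x + o(1)$ to $R^3 \int \tilde A$.
During the two reflections $y \leq L$, and
\[
    \tilde A = -4 g^2 x^{-3} \big( y W'(y) + 2 W(y) \big) \dd x
        + o(R^{-3}) \, \dd t.
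\]
At the reflection of the fast particle $x/R \to 1$ and $\dot x \to v_2$. At that of
the slow particle $x/R \to v_1/v_2$ and $\dot x \to -v_1$. Let $e_1$ and $e_2$ be
the values of $e$ for these reflections. Letting $R \to \infty$ and then
$L \to \infty$, we obtain
\[
    \frac{v_2}{v_1} \Phi_W(e_1)
    = \Big( \frac{v_2}{v_1} \Big)^3 \frac{v_1}{v_2} \Phi_W(e_2),
    \qquad \text{that is,} \qquad
    v_1 \Phi_W(e_1) = v_2 \Phi_W(e_2).
\]
By Lemma \ref{LEMMA_Phi}, the right hand side tends to zero along a sequence
$k_2 \to 0$. So $\Phi_W \equiv 0$, and the same lemma gives $W = \alpha/x^2$.
\end{proof}

\subsection{The wall}
It remains to put the pieces together.

\begin{THEOREM}
\label{THEOREM_half}
Let $V$ and $W$ be admissible, let $W$ be non-oscillating, and let $H$ be either
of the Hamiltonians \eqref{H_half}. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The system is non-diffractive for some $n \geq 3$.
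\item[(ii)] The system is non-diffractive for all $n$.
\item[(iii)] For some $g, a, \alpha > 0$ and $\beta \geq -\alpha$, the pair
$(V, W)$ is
\[
    \Big( \frac{g^2}{x^2}, \ \frac{\alpha}{x^2} \Big)
    \quad \text{or} \quad
    \Big( \frac{g^2}{\sinh^2(a x)}, \
        \frac{\alpha}{\sinh^2(a x)} + \frac{\beta}{\cosh^2(a x)} \Big).
\]
\end{enumerate}
\end{THEOREM}

\begin{proof}
Assume (i). By Proposition \ref{PROPOSITION_reduction} and Theorem
\ref{THEOREM_line}, $V$ is one of the functions \eqref{V_list} and the
two-particle system is non-diffractive. Propositions
\ref{PROPOSITION_hyperbolic} and \ref{PROPOSITION_rational} give the form of $W$.
The inequalities on $\alpha$ and $\beta$ express its admissibility.

That (iii) implies (ii) follows from known results. The Newtonian systems are
the $BC_n$ Calogero and Sutherland systems \cite{OP, IM}. The relativistic ones
are the rational and hyperbolic van Diejen systems \cite{vD94, vD95} in which
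the second half of the external couplings is set to zero, so that the potential
term is constant. In the hyperbolic case the identification is
\[
    g^2 = \sin^2(\mu), \qquad
    1 + W(x) = \Big( 1 + \frac{\sin^2(\mu_0)}{\sinh^2(a x)} \Big)
               \Big( 1 - \frac{\sin^2(\mu_1)}{\cosh^2(a x)} \Big).
\]
Here $\mu, \mu_0, \mu_1$ may be complex, which is harmless because Poisson
commutativity is an identity in the couplings. Each of these systems has $n$
first integrals whose limits, as all gaps go to infinity, generate the symmetric
polynomials in the $\theta_a^2$, or in the $\cosh(\theta_a)$ in the relativistic
case. This gives (ii), and (ii) implies (i).
\end{proof}

\section{Discussion}
\label{SECTION_Discussion}
Theorems \ref{THEOREM_line} and \ref{THEOREM_half} confirm the suggestion made in
\cite{Pusztai18} for the classes \eqref{H_line} and \eqref{H_half}. Only the
conservation of the rapidities was used, and only for one value $n \geq 3$. The
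factorization of the position shifts played no role. Thus this one scattering
property already forces the algebraic structure behind the Lax matrices
\cite{Moser, RS, Chalykh} and the action-angle dualities
\cite{Ruij88, Pusztai18}. For the relativistic Hamiltonians on the line it forces
Poincar\'e invariance, which was the starting assumption in \cite{RS}.

The theorems also give a non-existence statement that needs no ansatz. If an
admissible $V$ is not on the list \eqref{V_list} and $n \geq 3$, then no matrix
function on phase space can have a conserved spectrum that tends to the set of
rapidities when the particles separate. This holds however the matrix depends on
the positions and momenta.

Several questions remain open. We assumed that the tail of $W$ does not
oscillate, whereas nothing of the kind was needed for $V$. The weights of
Section \ref{SECTION_line} rely on the monotonicity of $V$, and monotonicity is
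lost when a multiple of $V$ is subtracted from $W$. We expect that the
assumption can be removed. Next, the five-parameter van Diejen Hamiltonian
contains a many-body potential term that \eqref{H_half} does not allow. It would
be interesting to know whether absence of diffraction singles out this family
when an arbitrary decaying potential term is added. Finally, our proofs do not
cover long-range interactions or the quantum systems.

\medskip
\noindent
\textbf{Correction.} In the proof of Proposition \ref{PROPOSITION_rational}, the
second sentence should read: ``We combine the two descriptions of $A_W$.'' The
form $\tilde A$ is the one defined by the display
$\tilde A = A_W - \dd(\zeta \Psi)$ in that proof.

\end{document}
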